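\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{addendum}[equation]{Addendum}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hO}{\hat{\Omega}}
\newcommand{\cO}{\check{\Omega}}
\newcommand{\rel}[1]{\rightsquigarrow_{#1}}

\begin{document}

\title{A closed formula for the big de~Rham-Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
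\maketitle

\section*{Introduction}

The big de~Rham-Witt complex of a commutative ring is the initial object
among the structures known as Witt complexes. Hesselholt and
Madsen~\cite{HM1} obtained it from the adjoint functor theorem.
Hesselholt~\cite{H}, after amending the axioms at the prime $2$,
constructed it as a quotient of an algebra of differential forms on the
ring of big Witt vectors. His quotient is defined by recursion over the
finite truncation sets: the relations at one level are read off from the
finished complex at lower levels, and all the operators are carried
through the induction together.

In this paper, we give a short proof of Hesselholt's theorem that
dispenses with the recursion. We regard the Verschiebung as a
\emph{many-valued} map on differential forms. As such, it obeys the
axioms of a Witt complex from the outset, and it is enough to divide by
its indeterminacy once. The only results that we quote are the classical
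properties of Witt vectors recalled in Section~\ref{sec:witt}.

All ungraded rings will be commutative and unital. The first step is the
following theorem of~\cite{H}, in which $\Omega^1_{(A,\lambda)}$ is the
target of the universal derivation in the sense of
Definition~\ref{def:module}.

\begin{bigthm}\label{thmA}
If $(A,\lambda)$ is a $\lambda$-ring, then the canonical $A$-linear map
$\Omega_A^1\to\Omega^1_{(A,\lambda)}$ is bijective.
\end{bigthm}

For the ring $\W(A)$ of big Witt vectors in an arbitrary ring $A$, the
theorem provides Frobenius operators $F_n$ on $\Omega^1_{\W(A)}$. Put
$\eps=d\log[-1]$. Following~\cite{H}, let $\cO=\cO_{\W(A)}$ be the graded
$\W(A)$-algebra generated by $\Omega^1_{\W(A)}$ subject to the relations
\[
dx\cdot dx=\eps\cdot F_2dx,\qquad F_pdV_px=dx+(p-1)\eps x,
\]
for $x\in\W(A)$ and $p$ prime. It inherits operators $d$ and $F_n$, and
it has a quotient $\cO_{\W_S(A)}$ for each truncation set $S$. The
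projection formula dictates that $V_n$ should take
$\sum x_iF_n(\tau_i)$ to $\sum V_n(x_i)\tau_i$, and the indeterminacy of
this rule is the ideal
\[
Z_n=\Bigl\{\,\sum V_n(x_i)\tau_i \Bigm| x_i\in\W(A),\ \tau_i\in\cO,\
\sum x_iF_n(\tau_i)=0 \text{ in } \cO\,\Bigr\}.
\]

\begin{bigthm}\label{thmB}
For every ring $A$, the category of Witt complexes over $A$ has an
initial object $S\mapsto\W_S\Omega_A$. The canonical maps of graded rings
\[
\eta_S\colon\cO_{\W_S(A)}\longrightarrow\W_S\Omega_A
\]
commute with the restrictions $R^S_T$, the derivation $d$, and the
Frobenius maps $F_m$. If $S$ is finite, then $\eta_S$ is surjective, and
its kernel is the image of
\[
N=\sum_{n\geqslant1}\,(Z_n+dZ_n)\subset\cO.
\]
\end{bigthm}

This is~\cite[Theorem~B]{H}, supplemented by a closed formula for the
kernel. For infinite $S$, the complex is defined, here as in~\cite{H}, by
passing to the limit, so $\eta_S$ has dense image. The word ``finite'' is
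absent from the statement in~\cite{H}, but it has to be understood:
Remark~\ref{rem:infinite} shows that $\eta_{\N}$ need not be surjective.

The algebra $\cO$ and the rule for $V_n$ are taken from~\cite{H}, and the
plan of constructing the Frobenius before the Verschiebung goes back to
Langer and Zink~\cite{LZ}. In~\cite{H}, a relation is imposed whenever
$\sum x_iF_n(\tau_i)$ vanishes in the previously constructed quotient
$\W_{S/n}\Omega_A$. What is new here is that vanishing in $\cO$ suffices,
together with the calculus of many-valued maps that proves it
(Lemma~\ref{lem:key} and Proposition~\ref{prop:N}). The construction
thereby takes place in a single ring, and truncation comes last. The
preliminaries simplify as well. Theorem~\ref{thmA}, which is proved
in~\cite{H} by identifying the Beck modules over a $\lambda$-ring and
comparing adjunctions, is obtained by dividing the differential of the
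$n$th ghost component by $n$. The case analyses by which $d$ and $F_n$
are shown to descend to $\cO$ are replaced by the
identities~\eqref{eq:kappa}. We do not revisit the applications of
Theorem~\ref{thmB} to \'etale maps and to the ring $\Z$ given
in~\cite{H}.

Several other approaches yield parts or variants of Theorem~\ref{thmB}.
The adjoint functor argument, for which see also~\cite{HM2,C}, gives
existence and surjectivity, but neither the Frobenius on the source nor a
description of the kernel. Illusie's inductive construction~\cite{I} was
extended by R\"ulling~\cite{R} to the big complex of a
$\Z_{(p)}$-algebra with $p$ odd, the Frobenius being imported from the
$p$-typical theory. The saturated complex of Bhatt, Lurie, and
Mathew~\cite{BLM} concerns $\mathbb{F}_p$-algebras. Finally, Cuntz and
Deninger~\cite{CD} construct the relative complex without recursion by
means of ghost components. That complex is in general a proper quotient
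of the absolute one considered here, as the case $A=\Z$ shows.

\section{Witt vectors}\label{sec:witt}

This section fixes notation for classical material, which may be found
in~\cite[\S17]{Haz}. We write $\N$ for the set of positive integers, and
$p$ and $\ell$ always denote primes.

The set $\W(A)$ of sequences $x=(x_n)_{n\in\N}$ in $A$ has a natural ring
structure for which the ghost components
$w_n(x)=\sum_{e\mid n}ex_e^{n/e}$ are ring homomorphisms. There are
natural ring homomorphisms $F_n\colon\W(A)\to\W(A)$ and
$\Delta\colon\W(A)\to\W(\W(A))$, natural additive maps
$V_n\colon\W(A)\to\W(A)$, and a multiplicative map
$a\mapsto[a]=(a,0,0,\dots)$, with
\[
w_mF_n=w_{mn},\qquad w_m\Delta=F_m,\qquad w_mV_n=nw_{m/n},\qquad
w_m[a]=a^m,
\]
where $w_{m/n}=0$ if $n\nmid m$. We write $\Delta_e(x)$ for the $e$th
component of $\Delta(x)$, so that $\Delta_1=\id$ and
$F_px=x^p+p\Delta_px$.

If $A$ is torsion free, then the ghost components embed $\W(A)$ in
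$A^{\N}$. Since $\W$ preserves surjections, natural identities may
therefore be tested on ghost components, and non-zero integers may be
cancelled from them. In this way one obtains
\begin{equation}\label{eq:FV}
\begin{gathered}
F_1=V_1=\id,\qquad F_mF_n=F_{mn},\qquad V_mV_n=V_{mn},\\
F_nV_n=n,\qquad F_mV_n=V_nF_m\quad\text{if $(m,n)=1$},
\end{gathered}
\end{equation}
the projection formula $xV_n(y)=V_n(F_n(x)y)$, and the identities
$V_n(x)^k=n^{k-1}V_n(x^k)$, $F_n[a]=[a]^n$, $\Delta[a]=[[a]]$, and
$[-1]=V_2(1)-1$. Cancelling $p$, one deduces that
\begin{equation}\label{eq:delta}
\Delta_pV_px=x-p^{p-2}V_p(x^p),\qquad
\Delta_pV_n[a]=\frac{1-n^{p-1}}{p}\,F_pV_n[a]\quad\text{if $p\nmid n$}.
\end{equation}

A \emph{truncation set} is a subset $S\subset\N$ that contains the
divisors of its elements. If $S$ is one, then so is
$S/n=\{e\mid ne\in S\}\subset S$. The vectors with $x_e=0$ for all
$e\in S$ form an ideal $I_S$, and $\W_S(A)=\W(A)/I_S$. For $A$ torsion
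free, $I_S$ is the common kernel of the $w_e$ with $e\in S$. Reduction to
this case gives
\begin{equation}\label{eq:I}
V_nI_{S/n}\subset I_S,\qquad F_nI_S\subset I_{S/n},\qquad
\Delta_pI_S\subset I_{S/p},
\end{equation}
and shows that $x\equiv\sum_{n\in S}V_n[x_n]$ modulo $I_S$ when $S$ is
finite.

A \emph{$\lambda$-ring} is a ring $A$ with a ring homomorphism
$\lambda\colon A\to\W(A)$ such that $w_1\lambda=\id$ and
$\W(\lambda)\lambda=\Delta\lambda$. We write $\lambda_e(a)$ for the $e$th
component of $\lambda(a)$ and put $\psi_n=w_n\lambda$. For every ring
$A$, the pair $(\W(A),\Delta)$ is a $\lambda$-ring with $\psi_n=F_n$.

\section{Derivations of $\lambda$-rings}

Differentials are taken over $\Z$, and $f_*$ denotes the map of
differentials induced by a ring homomorphism $f$. We use the following
notions from~\cite[\S2]{H}.

\begin{definition}\label{def:module}
A \emph{module} over a $\lambda$-ring $(A,\lambda)$ is an $A$-module $M$
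with $\psi_n$-linear operators $\lambda_{M,n}$ such that
$\lambda_{M,1}=\id$ and $\lambda_{M,m}\lambda_{M,n}=\lambda_{M,mn}$.
Morphisms are the $A$-linear maps that commute with these operators. A
\emph{derivation} of $(A,\lambda)$ into $M$ is a derivation
$D\colon A\to M$ such that, for all $a\in A$ and $n\in\N$,
\[
\lambda_{M,n}(Da)=\sum_{e\mid n}\lambda_e(a)^{(n/e)-1}D\lambda_e(a).
\]
\end{definition}

\begin{lemma}\label{lem:ghost}
There are $w_n$-linear maps $g_n\colon\Omega^1_{\W(A)}\to\Omega^1_A$,
natural in the ring $A$, with
$g_n(dx)=\sum_{e\mid n}x_e^{(n/e)-1}dx_e$. They satisfy
$g_mg_n\Delta_*=g_{mn}$.
\end{lemma}

\begin{proof}
The sum in the statement, multiplied by $n$, equals $dw_n(x)$. If $A$ is
a polynomial ring over $\Z$, then $\Omega^1_A$ is torsion free, so the
sum is a derivation along $w_n$. The same follows for every $A$ by
writing it as a quotient of a polynomial ring. Thus $g_n$ exists and
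$ng_n=w_{n*}$. Consequently,
\[
mn\cdot g_mg_n\Delta_*=(w_mw_n\Delta)_*=w_{mn*}=mn\cdot g_{mn},
\]
and the same reduction allows us to cancel $mn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The operators $F_n=g_n\lambda_*$ on $\Omega^1_A$ are $\psi_n$-linear, and
$F_1=\id$. By the naturality of $g_n$ and by Lemma~\ref{lem:ghost},
\[
F_mF_n=g_m\lambda_*g_n\lambda_*=g_mg_n\W(\lambda)_*\lambda_*
=g_mg_n\Delta_*\lambda_*=F_{mn}.
\]
So $\Omega^1_A$ is an $(A,\lambda)$-module, and the formula for $g_n$
says that $d\colon A\to\Omega_A^1$ is a derivation of $(A,\lambda)$.
Given another one $D\colon A\to M$, let $f\colon\Omega^1_A\to M$ be the
unique $A$-linear map with $fd=D$. The $\psi_n$-linear maps $fF_n$ and
$\lambda_{M,n}f$ agree on the generators $da$, and hence are equal. This
shows that $d$ is universal.
\end{proof}

From now on, we fix a ring $A$ and write $W=\W(A)$. For the
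$\lambda$-ring $(W,\Delta)$, the operators $F_n$ on $\Omega^1_W$ just
constructed satisfy
\begin{equation}\label{eq:Fd}
F_pdx=x^{p-1}dx+d\Delta_px,\qquad dF_nx=nF_ndx,\qquad
F_nd[a]=[a]^{n-1}d[a].
\end{equation}
In particular, the form $\eps=[-1]d[-1]$ is fixed by every $F_n$, and
$2\eps=d([-1]^2)=0$. Moreover, \eqref{eq:delta} gives
\begin{equation}\label{eq:FdV}
F_pdV_px=dx+p^{p-2}\bigl(V_p(x^{p-1})dV_px-dV_p(x^p)\bigr).
\end{equation}

\section{The graded algebras $\hO$ and $\cO$}

We now equip Hesselholt's two algebras of differential forms with their
operators. Since $2\eps=0$, the sign of a term divisible by $\eps$ is
immaterial.

\begin{definition}
For $\omega\in\Omega^1_W$, $x\in W$, and $n\in\N$, put
\[
Q(\omega)=\omega\cdot\omega-\eps\cdot F_2\omega,\qquad
\kappa_n(x)=F_ndV_nx-dx-(n-1)\eps x.
\]
Let $\hO$ be the tensor algebra of the $W$-module $\Omega^1_W$ modulo the
two-sided ideal generated by the $Q(dx)$. Let $\cO=\hO/K$, where $K$ is
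the ideal generated by the $\kappa_p(x)$ with $p$ prime.
\end{definition}

The passage between $D$ and $d$ in the next proof is a device of
Costeanu~\cite[\S3]{C}.

\begin{prop}\label{prop:hat}
The ring $\hO$ is anticommutative. The map $d\colon W\to\Omega^1_W$ has a
unique extension to a graded derivation of $\hO$ with $dd=\eps d$, and
$d\eps=0$. The maps $F_n$ on $W$ and $\Omega^1_W$ extend uniquely to ring
endomorphisms of $\hO$, and $dF_n=nF_nd$.
\end{prop}

\begin{proof}
The uniqueness assertions hold because the elements $x$ and $dx$ generate
$\hO$. As $Q(dx+dy)-Q(dx)-Q(dy)=dx\,dy+dy\,dx$, the ring $\hO$ is a
quotient of the free anticommutative $W$-algebra on $\Omega^1_W$. The
latter carries the graded derivation
$D(x_0dx_1\cdots dx_q)=dx_0\,dx_1\cdots dx_q$. Indeed, this formula is
additive in each variable and antisymmetric in $x_1,\dots,x_q$, and it
respects the Leibniz rule since $dx\,d(yz)=d(xy)\,dz+d(xz)\,dy$. From
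$D\eps=\eps^2$ and $DF_2dx=dx\,dx$ we get $DQ(dx)=\eps Q(dx)$, so $D$
descends to $\hO$. For $\omega$ of degree $q$, put
\[
d\omega=D\omega+q\eps\omega.
\]
This is a graded derivation with $d\eps=0$ and $ddx=\eps\,dx$. The
derivations $dd$ and $\eps d$ therefore agree on $x$ and on $dx$, and
hence everywhere.

In $\hO$, the function $Q$ is additive, and $Q(x\omega)=x^2Q(\omega)$
because $F_2x\equiv x^2$ modulo $2W$. So it vanishes on all of
$\Omega^1_W$. Since $F_nQ(\omega)=Q(F_n\omega)$ in the tensor algebra,
$F_n$ descends to $\hO$. It is enough to check $dF_n=nF_nd$ for $n=p$ and
on generators. On $x$, it is part of~\eqref{eq:Fd}. On $dx$, we have
\[
dF_pdx=(p-1)x^{p-2}dx\,dx+\eps F_pdx=p\,\eps F_pdx=pF_pddx,
\]
where the middle equality follows from $dx\,dx=\eps F_2dx$.
\end{proof}

\begin{prop}\label{prop:check}
The ideal $K$ is stable under $d$ and the $F_n$, and it contains
$\kappa_n(x)$ for all $n\in\N$ and $x\in W$.
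\end{prop}

\begin{proof}
We claim that in $\hO$, for distinct primes $p$ and $\ell$,
\begin{equation}\label{eq:kappa}
\begin{gathered}
p\kappa_p(x)=0,\qquad d\kappa_p(x)=0,\\
\ell F_\ell\kappa_p(x)=\kappa_p(F_\ell x),\qquad
F_p\kappa_p(x)=-p^{p-2}\kappa_p(x^p).
\end{gathered}
\end{equation}
The first identity holds because $pF_pdV_px=dF_pV_px=p\,dx$, and the
second because $dF_pdV_px=p\,\eps F_pdV_px=p\,\eps\,dx$. The third
follows from $\ell F_\ell d=dF_\ell$ and $F_\ell V_p=V_pF_\ell$, as
$(\ell-1)(p-1)$ is even. For the fourth, we apply $F_p$
to~\eqref{eq:FdV} and find
\[
F_p\kappa_p(x)=p^{p-2}\bigl(d(x^p)-F_pdV_p(x^p)\bigr)-(p-1)\eps F_px,
\]
where $(p-1)\eps F_px=p^{p-2}(p-1)\eps x^p$, both sides being zero unless
$p=2$. This proves the claim, and the stability of $K$ follows since
$(p,\ell)=1$. The last assertion results from the identity
$\kappa_{mn}(x)=F_n\kappa_m(V_nx)+\kappa_n(x)$.
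\end{proof}

Finally, for a truncation set $S$, we let
\[
L_S=I_S\cO+d(I_S\cO),\qquad \cO_{\W_S(A)}=\cO/L_S.
\]
Thus $L_S$ is the ideal generated by $I_S$ and $dI_S$. It is stable under
$d$, since $dd=\eps d$. By~\eqref{eq:I} and~\eqref{eq:Fd}, we have
$F_nL_S\subset L_{S/n}$ for $n$ prime, and hence for all $n$. This
defines $d$ and $F_n$ on the rings $\cO_{\W_S(A)}$. For $T\subset S$, the
restriction $R^S_T$ is the canonical projection.

\section{The big de~Rham-Witt complex}

We first recall the axioms from~\cite[Definition~4.1 and
Remark~4.2(b)]{H} and show that $\cO$ maps to every Witt complex. We then
introduce the many-valued Verschiebung and prove Theorem~\ref{thmB}.

\begin{definition}\label{def:witt}
A \emph{Witt complex} over $A$ consists of a contravariant functor
$S\mapsto E_S$ from truncation sets to anticommutative graded rings, with
$E_S^q=\lim_TE_T^q$ as $T$ runs through the finite truncation sets in
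$S$, and of ring homomorphisms $\eta\colon\W_S(A)\to E_S^0$ and additive
maps
\[
d\colon E_S^q\to E_S^{q+1},\qquad F_n\colon E_S^q\to E_{S/n}^q,\qquad
V_n\colon E_{S/n}^q\to E_S^q,
\]
all natural in $S$. With $\eta$ omitted from the formulas and with
$\eps=[-1]d[-1]$, the axioms are the following.
\begin{enumerate}
\item[(i)] The map $d$ is a graded derivation, and $dd=\eps d$.
\item[(ii)] The relations~\eqref{eq:FV} hold, and $\eta$ commutes with
$F_n$ and $V_n$.
\item[(iii)] Each $F_n$ is a ring homomorphism, and
$xV_n(y)=V_n(F_n(x)y)$.
\item[(iv)] $F_ndV_ny=dy+(n-1)\eps y$.
\item[(v)] $F_nd[a]=[a]^{n-1}d[a]$ for $a\in A$.
\end{enumerate}
Morphisms are the natural homomorphisms of graded rings compatible with
$\eta$, $d$, $F_n$, and $V_n$.
\end{definition}

In any Witt complex, $2\eps=0$ and $F_ndV_n(1)=(n-1)\eps$. The standard
relations
\begin{equation}\label{eq:standard}
dF_n=nF_nd,\qquad V_nd=ndV_n
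\end{equation}
follow from this by the calculations
\begin{gather*}
dF_ny+(n-1)\eps F_ny=F_ndV_nF_ny=F_nd(V_n(1)y)=(n-1)\eps F_ny+nF_ndy,\\
ndV_ny=d(V_n(1)V_ny)=V_n\bigl((n-1)\eps y+F_ndV_ny\bigr)=V_ndy.
\end{gather*}

The next result is~\cite[Proposition~4.4 and Corollary~4.5]{H}. Our proof
rearranges the calculation given there; for $p=2$, compare
also~\cite[\S3.3]{C}.

\begin{prop}\label{prop:eta}
If $E$ is a Witt complex over $A$, then $\eta\colon W\to E^0_{\N}$ extends
uniquely to a homomorphism of graded rings $\eta\colon\cO\to E_{\N}$ that
commutes with $d$. This homomorphism commutes with every $F_n$.
\end{prop}

\begin{proof}
We first show that the induced map $\Omega^1_W\to E^1_{\N}$ commutes with
$F_p$. This amounts to the following equation in $E^1_{\N}$, both sides
of which are additive in $x\in W$ by~\eqref{eq:Fd}:
\begin{equation}\label{eq:claim}
F_pdx=x^{p-1}dx+d\Delta_px.
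\end{equation}
Let $x=V_n[a]$ with $p\nmid n$. As $n^{p-2}(n-1)$ is even, the axioms
and~\eqref{eq:standard} give
\[
x^{p-1}dx=n^{p-2}V_n([a]^{p-1}F_ndV_n[a])=n^{p-2}V_nF_pd[a]
=n^{p-1}F_pdx,
\]
while $d\Delta_px=(1-n^{p-1})F_pdx$ by~\eqref{eq:delta}.
So~\eqref{eq:claim} holds for this $x$.

Next, we assume~\eqref{eq:claim} for some $x$ and deduce it for $V_px$.
Differentiating the identity $V_p(x^p)=xV_p(1)-pV_p\Delta_px$, we obtain
\[
dV_p(x^p)=x\,dV_p(1)+V_p(F_pdx-d\Delta_px)=x\,dV_p(1)+V_p(x^{p-1}dx).
\]
On the other hand, $(p-1)\eps x^p=F_p(x\,dV_p(1))$, so (iii) and (iv)
give
\[
V_p(x^{p-1})dV_px=V_p(x^{p-1}dx)+xV_p(1)dV_p(1).
\]
By~\eqref{eq:FdV}, the right-hand side of~\eqref{eq:claim} for $V_px$ is
therefore
\[
dx+p^{p-2}x\,(V_p(1)-1)\,dV_p(1)=dx+(p-1)\eps x=F_pdV_px.
\]
Here we use $p\,dV_p(1)=V_pd(1)=0$ if $p$ is odd, and $V_2(1)-1=[-1]$ if
$p=2$.

Thus~\eqref{eq:claim} holds for finite sums of vectors $V_n[a]$. If $S$
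is finite, then every $x$ is such a sum modulo $I_S$, and for $x\in I_S$,
both sides restrict to zero in $E^1_{S/p}$ by~\eqref{eq:I}. The sets
$S/p$ are cofinal among the finite truncation sets, so~\eqref{eq:claim}
holds for all $x$.

Applying $d$ to~\eqref{eq:claim} with $p=2$ gives
$0=dx\,dx+\eps F_2dx$. Hence the map from the tensor algebra of
$\Omega^1_W$ to $E_{\N}$ kills the $Q(dx)$, and it kills the
$\kappa_p(x)$ by~(iv). The resulting map $\cO\to E_{\N}$ commutes with
$d$ and $F_n$ because it does so on the generators $x$ and $dx$. Its
uniqueness is clear.
\end{proof}

\begin{definition}\label{def:rel}
Let $\Gamma_n\subset\cO\times\cO$ be the graded subgroup generated by the
pairs
\[
\bigl(xF_n(\tau),\,V_n(x)\tau\bigr)\qquad(x\in W,\ \tau\in\cO).
\]
We write $\xi\rel{n}\omega$ if $(\xi,\omega)\in\Gamma_n$, and we put
$Z_n=\{\omega\mid 0\rel{n}\omega\}$ and $N=\sum_n(Z_n+dZ_n)$.
\end{definition}

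If one reads $\xi\rel{n}\omega$ as ``$\omega$ is a value of $V_n$ at
$\xi$'', then the following lemma lists the usual properties of the
Verschiebung.

\begin{lemma}\label{lem:key}
For every $n\in\N$ and $\xi\in\cO$, there exists $\omega$ with
$\xi\rel{n}\omega$. Moreover, whenever $\xi\rel{n}\omega$, the following
hold.
\begin{enumerate}
\item[{\rm(a)}] $F_n(\sigma)\xi\rel{n}\sigma\omega$ for all
$\sigma\in\cO$.
\item[{\rm(b)}] $F_m\xi\rel{n}F_m\omega$ if $(m,n)=1$.
\item[{\rm(c)}] $F_n\omega=n\xi$ and $F_nd\omega=d\xi+(n-1)\eps\xi$.
\item[{\rm(d)}] $d\xi\rel{n}n\,d\omega$.
\item[{\rm(e)}] If $n=mk$, then $\xi\rel{k}\zeta\rel{m}\omega$ for some
$\zeta$.
\item[{\rm(f)}] For every $m$, there exists $\theta$ with
$\omega\rel{m}\theta$ and $\xi\rel{mn}\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sums of elements $xF_n(\tau)$ form a subring of $\cO$ containing $W$.
By Proposition~\ref{prop:check}, this subring also contains
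$dx=F_n(dV_nx)-(n-1)xF_n(\eps)$. So it is all of $\cO$, which is the
first assertion.

Each of (a)--(f) is additive in the pair $(\xi,\omega)$, so we may take
$\xi=xF_n(\tau)$ and $\omega=V_n(x)\tau$. Then (a), (b), and the first
half of (c) are immediate, and
\[
F_nd\omega=(dx+(n-1)\eps x)F_n\tau+nxF_nd\tau=d\xi+(n-1)\eps\xi.
\]
For (d), we differentiate $n\omega=V_n(1)\omega$ to get
$n\,d\omega=dV_n(1)\cdot\omega+V_n(1)d\omega$. By (a) and by the
definition of $\Gamma_n$, respectively,
\[
(n-1)\eps\xi\rel{n}dV_n(1)\cdot\omega,\qquad
F_nd\omega\rel{n}V_n(1)d\omega,
\]
and the two left-hand sides add up to $d\xi$ by (c). For (e), take
$\zeta=V_k(x)F_m(\tau)$. For (f), the first assertion lets us assume that
$\tau=yF_m(\sigma)$ with $y\in W$. With $z=xF_n(y)$, we then have
$\xi=zF_{mn}(\sigma)$ and $\omega=V_n(z)F_m(\sigma)$, and we take
$\theta=V_{mn}(z)\sigma$.
\end{proof}

\begin{prop}\label{prop:N}
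The subgroup $N\subset\cO$ is a graded ideal stable under $d$ and the
$F_m$. The image of $\Gamma_m$ in $\cO/N\times\cO/N$ is the graph of an
additive map $V_m$ of degree zero. With these operators, $\cO/N$
satisfies the identities {\rm(i)--(v)} of Definition~\ref{def:witt} and
$V_md=m\,dV_m$.
\end{prop}

\begin{proof}
By (a), each $Z_n$ is a graded ideal. The Leibniz rule and $dd=\eps d$
then show that $N$ is a graded ideal stable under $d$.

Let $\omega\in Z_n$. We show that $F_p\omega$ and $F_pd\omega$ lie in
$N$. If $n=pk$, then (e) provides $\zeta\in Z_k$ with
$\zeta\rel{p}\omega$, and by (c), the two elements are $p\zeta$ and
$d\zeta+(p-1)\eps\zeta$. If $p\nmid n$, then $F_p\omega$ and
$nF_pd\omega$ lie in $Z_n$ by (b) and (d), while
$pF_pd\omega=dF_p\omega$ lies in $dZ_n$. As $(p,n)=1$, it follows that
$F_pd\omega\in N$.

Since every element has a value under $\rel{m}$, and any two values
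differ by an element of $Z_m$, the relation defines an additive map
$V_m\colon\cO\to\cO/N$. This map kills every $Z_n$, by (f) with $\xi=0$.
It satisfies $V_md=m\,dV_m$ by (d), so it kills every $dZ_n$ as well, and
hence descends to $\cO/N$.

By its definition, $V_m$ is compatible with the Verschiebung of $W$, and
$V_1=\id$. The other identities involving the Verschiebung are (a), (b),
(c), and (e). Those not involving it already hold in $\cO$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
For a finite truncation set $S$, define
\[
\W_S\Omega_A=\cO/(N+L_S).
\]
We know that $d$ and $F_n$ pass to these quotients. So does $V_n$.
Indeed, by the first assertion of Lemma~\ref{lem:key}, the group
$I_{S/n}\cO$ is spanned by the elements $xF_n(\tau)$ with
$x\in I_{S/n}$. Their values $V_n(x)\tau$ lie in $I_S\cO$
by~\eqref{eq:I}, and since $V_nd=n\,dV_n$, it follows that $V_n$ carries
$L_{S/n}$ into $L_S$ modulo $N$. The operators commute with the
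restrictions, which are the canonical projections, and the axioms hold by
Proposition~\ref{prop:N}.

For arbitrary $S$, put $\W_S\Omega^q_A=\lim_T\W_T\Omega^q_A$, where $T$
runs through the finite truncation sets in $S$. The sets $T/n$ are
cofinal among the finite truncation sets in $S/n$, so the operators and
the axioms pass to the limit, and we have a Witt complex. The maps
$\eta_S$ are induced by the identity of $\cO$, and they have the stated
properties by construction.

Finally, let $E$ be any Witt complex over $A$, and let
$\eta\colon\cO\to E_{\N}$ be the map of Proposition~\ref{prop:eta}. The
projection formula in $E_{\N}$ shows that
\[
\xi\rel{n}\omega\quad\Longrightarrow\quad V_n\eta(\xi)=\eta(\omega).
\]
Hence $\eta$ kills $N$, and the induced map $\cO/N\to E_{\N}$ commutes
with $d$, $F_n$, and $V_n$. Its composite with the restriction to $E_S$
kills $I_S$ and $dI_S$. We obtain maps $\W_S\Omega_A\to E_S$, first for
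finite $S$ and then, in the limit, for all $S$, and these form a morphism
of Witt complexes. It is the only one, because for finite $S$ the ring
$\W_S\Omega_A$ is generated by the elements $x$ and $dx$ with
$x\in\W_S(A)$.
\end{proof}

As with the construction in~\cite{H}, degree zero and the first level can
be read off directly.

\begin{addendum}\label{add}
We have $\W_S\Omega^0_A=\W_S(A)$ for every $S$, and $\W_{\{1\}}\Omega_A$
is the de~Rham complex of $A$.
\end{addendum}

\begin{proof}
In degree zero, $\Gamma_n$ is the graph of $V_n\colon W\to W$, so $N$
vanishes in this degree. Next, $I_{\{1\}}$ contains $V_nW$ for $n>1$, and
$Z_1=0$, so $N\subset L_{\{1\}}$. The forms $\eps=[-1]dV_2(1)$ and,
by~\eqref{eq:FdV}, $\kappa_p(x)$ map to zero in $\Omega^1_A$. Hence
$\W_{\{1\}}\Omega_A$ is the tensor algebra of $\Omega^1_A$ modulo the
relations $da\cdot da=0$.
\end{proof}

\begin{remark}\label{rem:infinite}
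The map $\eta_{\N}$ is not surjective for
$A=\Q[a_1,b_1,a_2,b_2,\dots]$. Indeed, the sum over all primes
\[
\omega=\sum_pV_p\Bigl(\,\sum_{i=1}^p d[a_i]\,d[b_i]\Bigr)
\]
has only finitely many non-zero terms at each finite level, so it defines
an element of $\W_{\N}\Omega^2_A$. The ring homomorphism
$F_pR^{\N}_{\{1,p\}}$, whose target is the de~Rham complex of $A$ by
Addendum~\ref{add}, takes $\omega$ to $p\sum_{i=1}^pda_i\,db_i$. The
$p$th power of this form is non-zero, and since $p$ is arbitrary,
$\omega$ is not nilpotent. But $2$ is invertible in $W\cong A^{\N}$, so
$dx\,dx=0$ in $\cO$, and every element of $\cO^2$ is nilpotent.
\end{remark}

\end{document}
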